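\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Transience of random interlacements on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every transient vertex-transitive graph, and at every level $u>0$, all connected components of the random interlacement graph are almost surely transient. This extends the theorem of R\'ath and Sapozhnikov for $\Z^d$ and answers their question. The proof uses no symmetry. It needs only that the tails of the series defining the Green function decay, uniformly, a little faster than $1/\log n$. It also gives resistance bounds, which have the optimal order $1/u$ on $\Z^d$, $d\geq5$. Some rate of decay is necessary: we construct a uniformly transient graph of bounded degree on which these tails tend to zero uniformly, but all components are recurrent at every level.
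\end{abstract}

\section{Introduction}

Random interlacements were constructed by Sznitman \cite{Szn10} on $\Z^d$ and by Teixeira \cite{Tei} on general transient graphs. R\'ath and Sapozhnikov \cite{RS11} showed that the interlacement graph on $\Z^d$, $d\geq3$, is transient at every level. They asked whether this remains true on every transient amenable transitive graph \cite[Remark~2]{RS11}. On $\Z^d$ their theorem has since been strengthened to a quenched invariance principle \cite{PRS} and to Gaussian heat kernel bounds \cite{Sap}. All of these results rest on local connectivity estimates, which were extended in \cite{DPR} to graphs with regular polynomial volume growth and Green function decay. The corresponding question for Bernoulli percolation on transient transitive graphs was settled in \cite{Hut} for $p$ close to $1$ and in \cite{DERST} for all $p>p_c$. To our knowledge the question for interlacements has remained open.

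In this paper we answer it by a construction of flows that requires neither local connectivity nor transitivity. We also show that the answer becomes negative if transitivity is replaced by uniform transience.

\subsection{The model}\label{sec:model}

Let $G=(V,E)$ be a connected, locally finite, transient graph. Write $P_x$ for the law of the simple random walk $X$ started at $x$, and set
\[
p_n(x,y)=P_x[X_n=y],\qquad g(x,y)=\frac1{\deg y}\sum_{n\geq0}p_n(x,y).
\]
For finite $A\subset V$ and $x\in A$, let $e_A(x)=\deg(x)P_x[X_n\notin A\text{ for all }n\geq1]$, and let $\capa(A)=\sum_{x\in A}e_A(x)$.

Denote by $W$ the set of nearest-neighbor paths $(w_t)_{t\in\Z}$ that visit each vertex finitely often, and by $W^*$ its quotient by time shifts. The interlacement measure $\nu$ on $W^*$ is characterized as follows \cite{Szn10,Tei}. Parametrize the trajectories that meet a finite set $A$ so that they first enter it at time $0$. Then $\{w_0=x\}$ has mass $e_A(x)$. Given $w_0=x$, the future is a simple random walk, and the past is an independent simple random walk conditioned never to return to $A$.

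The \emph{interlacement graph} $\I^u$ at level $u\geq0$ consists of the vertices and edges traversed by a Poisson point process on $W^*$ with intensity $u\nu$. The union of independent copies of $\I^u$ and $\I^v$ has the law of $\I^{u+v}$. The law of the vertex set of $\I^u$ is determined by
\begin{equation}\label{eq:void}
\PP[\I^u\cap A=\emptyset]=e^{-u\capa(A)},\qquad A\text{ finite}.
\end{equation}
The same definitions apply to networks, with $\deg x$ replaced by the total conductance at $x$.

We give unit conductance to each edge of a subgraph $H$ of $G$. We write $R(x;H)$ for the effective resistance from $x$ to infinity in $H$, and $\capa_H(A)$ for the effective conductance from $A$ to infinity in $H$. The component of $x$ in $H$ is transient if and only if $R(x;H)<\infty$.

\subsection{The results}

Our hypothesis concerns the tails of the Green series. Define
\[
\gamma(n)=\sup_{x\in V}\sum_{k\geq n}\frac{p_k(x,x)}{\deg x},\qquad
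\kappa(n)=\frac1n\sum_{k=0}^{n-1}\gamma(k),\qquad \gamma_*=2+6\gamma(0).
\]
The graph is called \emph{uniformly transient} if $\gamma(0)=\sup_xg(x,x)<\infty$. We will assume that
\begin{equation}\label{eq:H}
\sum_{k\geq0}\gamma(2^k)<\infty .
\end{equation}
This holds, for instance, if $\gamma(n)\leq C(\log n)^{-1-\delta}$ for some $\delta>0$, or if $\sum_n(\log n)\sup_xp_n(x,x)<\infty$. Under \eqref{eq:H} we have $\gamma(0)\leq1+\gamma(1)<\infty$. Since $\kappa(2^j)\leq2^{-j}(\gamma(0)+\sum_{i<j}2^i\gamma(2^i))$, we also have $\sum_j\kappa(2^j)<\infty$. Hence
\[
N(u)=\min\Big\{2^k:\ 2^k\geq\gamma_*,\ \ 218\sum_{j\geq k}\kappa(2^j)\leq u\Big\}
\]
is finite for every $u>0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H} and let $u>0$. Almost surely, every connected component of $\I^u$ is transient. Moreover, for all $x\in V$ and all finite $A\subset V$,
\begin{align}
\EE\big[R(x;\I^u);\,x\in\I^u\big]&\leq\frac{10\,uN(u)}{g(x,x)},\label{eq:res}\\
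\EE\big[\capa_{\I^u}(A)\big]&\geq\frac{\capa(A)}{1+62N(u/2)/u}.\label{eq:cap}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:trans}
Let $G$ be a transient transitive, or quasi-transitive, graph and let $u>0$. Almost surely, every component of $\I^u$ is transient.
\end{corollary}

On a transient amenable transitive graph $\I^u$ is connected \cite{TT}, so this answers the question of \cite{RS11}. On the lattice, Theorem~\ref{thm:main} quantifies transience as $u\to0$. (For graph distances in this regime, see \cite{HPR,HLPS}.)

\begin{corollary}\label{cor:Zd}
Let $G=\Z^d$ and $0<u\leq1$. Put $N_3(u)=u^{-2}$, $N_4(u)=u^{-1}\log(2/u)$, and $N_d(u)=u^{-1}$ for $d\geq5$. There are constants $c,C\in(0,\infty)$, depending only on $d$, such that for all finite $A$,
\[
\EE\big[R(0;\I^u)\mid 0\in\I^u\big]\leq CN_d(u),\qquad
\EE\big[\capa_{\I^u}(A)\big]\geq\frac{c\,u}{N_d(u)}\capa(A).
\]
For $d\geq5$ the first bound is optimal: $\EE[R(0;\I^u)\mid0\in\I^u]\geq c/u$.
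\end{corollary}

It is natural to hope that \eqref{eq:H} can be weakened to uniform transience, or at least to $\gamma(n)\to0$. Our second theorem shows that it cannot.

\begin{theorem}\label{thm:counter}
There is a connected graph of bounded degree with $\gamma(0)<\infty$ and $\lim_n\gamma(n)=0$ on which, for every $u>0$, almost surely every component of $\I^u$ is recurrent.
\end{theorem}

Theorem~\ref{thm:main} is derived from the following sprinkling inequality. For finite $\Lambda\subset V$, let $R_\Lambda(x;H)$ be the effective resistance between $x$ and $V\setminus\Lambda$ in $H$; it is $0$ if $x\notin\Lambda$. Set
\[
K_\Lambda(u)=\sup_{x\in V}\EE\big[R_\Lambda(x;\I^u\cup X)\big],
\]
where $X$ stands for the trace of an independent simple random walk started at $x$. The function $K_\Lambda$ is nonincreasing. It is bounded by $|\Lambda|$, because $X$ contains a path from $x$ to $V\setminus\Lambda$.

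\begin{proposition}\label{prop:step}
Let $G$ be uniformly transient, $u\geq0$ and $v>0$. For all finite $\Lambda$ and all $n\geq1$,
\begin{equation}\label{eq:step}
K_\Lambda(u+v)\leq4n+8\kappa(n)\Big(1+\frac{5K_\Lambda(u)+8n+\gamma_*}{v}\Big).
\end{equation}
For all finite $A$,
\begin{equation}\label{eq:stepcap}
\EE\big[\capa_{\I^{u+v}}(A)\big]\geq\capa(A)\Big(1+\frac{3\sup_\Lambda K_\Lambda(u)+\gamma_*}{v}\Big)^{-1}.
\end{equation}
\end{proposition}

\begin{remark}
Splitting the interlacement into independent layers, and using the capacity of a piece of random walk to reach the next layer, are ideas from \cite{RS12,RS11}. Here the new layer carries a noisy copy of an electrical current of $G$, and the old layers drain the resulting errors. The errors are split into a forward and a backward martingale, in the manner of Lyons and Zheng \cite{LZ}. Theorem~\ref{thm:counter} uses Lupu's coupling with the Gaussian free field \cite{Lupu}.
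\end{remark}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:counter} show that some rate of decay of $\gamma$ is needed and that a logarithmic one suffices. We do not determine the critical rate. Nor do we claim that Corollary~\ref{cor:Zd} is optimal for $d=3,4$.
\end{remark}

\section{Notation and facts about flows and the interlacement measure}\label{sec:facts}

We use \cite{LP} for electrical networks. For a subgraph $H$ let
\[
\D_H(f)=\sum_{\{x,y\}\in H}(f(x)-f(y))^2,\qquad \D=\D_G .
\]
In a network, each term is weighted by the conductance of the edge. Dirichlet's principle says that $\capa_H(A)$ is the infimum of $\D_H(f)$ over finitely supported $f$ equal to $1$ on $A$. In particular $\capa_G=\capa$.

For a finitely supported probability measure $\mu$ on $V$, put
\[
h_\mu(x)=\sum_yg(x,y)\mu(y),\qquad\En(\mu)=\sum_{x,y}g(x,y)\mu(x)\mu(y).
\]
Then
\begin{equation}\label{eq:potential}
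E_x[h_\mu(x)-h_\mu(X_1)]=\frac{\mu(x)}{\deg x},\qquad\D(h_\mu)=\En(\mu).
\end{equation}
For $\mu=e_A/\capa(A)$ we have $\En(\mu)=1/\capa(A)$. We will also use $\capa(\{x\})=1/g(x,x)$, $g(x,y)=g(y,x)\leq\gamma(0)$, and
\begin{equation}\label{eq:tail}
E_x[g(X_n,x)]=\sum_{k\geq n}\frac{p_k(x,x)}{\deg x}\leq\gamma(n).
\end{equation}

Given a finite set $\Lambda$, a \emph{flow} is an antisymmetric function $\theta$ on the oriented edges having at least one endpoint in $\Lambda$. Its energy $\|\theta\|^2$ is the sum of $\theta(e)^2$ over unoriented edges. Its divergence $\dv\theta(x)=\sum_{y\sim x}\theta(x,y)$ is considered \emph{only for $x\in\Lambda$}. By Thomson's principle,
\[
R_\Lambda(x;H)=\min\{\|\theta\|^2:\ \theta\text{ is supported on }H,\ \dv\theta=\one_x\}.
\]
We call the minimizer the \emph{unit current} from $x$ in $H$. It is zero if $x\notin\Lambda$. As $\Lambda\uparrow V$, the resistance $R_\Lambda(x;H)$ increases to $R(x;H)$.

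Let $\mathbf P_x$ be the law on $W$ of a path whose past and future are independent simple random walks from $x$. The next identity is standard (for $\Z^d$ see, e.g., \cite[(8)]{HLPS}).

\begin{lemma}\label{l:palm}
For every measurable $F:W\to[0,\infty]$,
\[
\int\sum_{t\in\Z}F(w_{t+\cdot})\,\nu(dw)=\sum_{x\in V}\deg(x)\,\mathbf E_x[F].
\]
\end{lemma}

\begin{proof}
We may assume that $F$ vanishes unless $w_0=x$. Let $q$ be the probability that a walk from $x$ never returns. A trajectory with a marked visit to $x$ consists of an incoming path, $i$ loops at $x$ before the mark, $j$ loops after it, and an outgoing path. On the left the pair $(i,j)$ has mass $\deg(x)q\cdot(1-q)^{i+j}q$. On the right it has mass $\deg(x)\cdot q(1-q)^i\cdot q(1-q)^j$, which is the same. Given $(i,j)$, the pieces are independent. They have the same laws on both sides, since the law of a loop is invariant under time reversal.
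\end{proof}

The identity extends to signed and vector-valued $F$ when the sums converge absolutely. We abbreviate $\int\phi\,d\nu$ to $\nu[\phi]$. The letters $c$ and $C$ denote positive finite constants that need not be the same at each occurrence.

\section{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a finite $\Lambda$ and let $n\geq\gamma_*$. Then $8\kappa(n)\leq8\gamma(0)\leq2n$. If $K_\Lambda(u')\leq20n$, then $5K_\Lambda(u')+8n+\gamma_*\leq109n$, and \eqref{eq:step} with $v=218\kappa(n)$ gives
\begin{equation}\label{eq:halve}
K_\Lambda\big(u'+218\kappa(n)\big)\leq4n+2n+4n=10n .
\end{equation}
Write $N(u)=2^k$, and choose $l\geq k$ with $K_\Lambda(0)\leq|\Lambda|\leq20\cdot2^l$. Starting from $u'=0$, apply \eqref{eq:halve} with $n=2^l,2^{l-1},\dots,2^k$ in turn. The total increase of the level is at most $u$, by the definition of $N(u)$. Therefore
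\begin{equation}\label{eq:K}
K_\Lambda(u)\leq10N(u)\qquad\text{for every finite }\Lambda .
\end{equation}
By monotone convergence, $\EE[R(x;\I^u\cup X)]\leq10N(u)$ for an independent walk $X$ from $x$.

If $x\in\I^u$, at least one trajectory visits $x$. Summing over such trajectories and using the Mecke formula for Poisson processes, we get
\[
\EE\big[R(x;\I^u);x\in\I^u\big]\leq u\int\one\{w\text{ visits }x\}\,\EE\big[R(x;\I^u\cup w)\big]\,\nu(dw).
\]
The trajectories that visit $x$ have mass $1/g(x,x)$, and after its first visit such a trajectory is a simple random walk. Rayleigh monotonicity now gives \eqref{eq:res}. In particular, almost surely $R(x;\I^u)<\infty$ for all $x\in\I^u$, so every component is transient.

Finally, \eqref{eq:cap} follows from \eqref{eq:stepcap} with both levels equal to $u/2$, from \eqref{eq:K}, and from $\gamma_*\leq N(u/2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
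By theorems of Gromov, Trofimov and Varopoulos, a transient quasi-transitive graph has at least cubic volume growth and satisfies $\sup_xp_n(x,x)\leq Cn^{-3/2}$; see \cite[Sections~5 and~14]{Woess}. Thus $\gamma(n)\leq Cn^{-1/2}$, and \eqref{eq:H} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Zd}]
Since $p_n(0,0)\leq Cn^{-d/2}$, for $n\geq2$ the quantity $\kappa(n)$ is at most $Cn^{-1/2}$, $Cn^{-1}\log n$ and $Cn^{-1}$ when $d=3$, $d=4$ and $d\geq5$, respectively. Hence $N(u)\leq N(u/2)\leq CN_d(u)$. By \eqref{eq:void}, $cu\leq\PP[0\in\I^u]\leq Cu$. The first two bounds now follow from Theorem~\ref{thm:main}.

Let $d\geq5$. As $R(0;\I^u)\geq1/(2d)$, it suffices to prove the lower bound for small $u$. Put $n=\lceil1/u\rceil$. Call $t$ a cut time of $w$ if $w(-\infty,t]$ and $w[t+1,\infty)$ have no common vertex. Under $\mathbf P_0$, time $0$ is a cut time with some probability $q>0$ \cite[Chapter~3]{Lawler}. By the ergodic theorem, cut times almost surely have density $q$ in both directions. This remains true after conditioning on the event, of positive probability, that the past does not return to $0$.

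Given $0\in\I^u$, the following therefore happens with probability at least $c$: exactly one trajectory $w$ visits $0$, and when parametrized by its first visit it has at least $qn/2$ cut times in each of $[-n,0)$ and $[0,n)$. Given such a $w$, no other trajectory meets $w[-n,n]$ with probability at least $\exp(-u(2n+1)/g(0,0))\geq c$.

On this event, for cut times $-n\leq s<0\leq t<n$, the edges $\{w_s,w_{s+1}\}$ and $\{w_t,w_{t+1}\}$ separate $0$ from infinity in $\I^u$. We obtain at least $qn/2$ disjoint cutsets of size two. The Nash-Williams inequality gives $R(0;\I^u)\geq qn/4$.
\end{proof}

\section{Proof of Proposition~\ref{prop:step}}

Throughout this section $G$ is uniformly transient and the finite set $\Lambda$ is fixed.

\subsection{The flow attached to one trajectory}

In this subsection we attach a flow to each trajectory and compute its first two moments under $\nu$. Fix a subgraph $H$ and a finitely supported probability measure $\mu$. Write $h=h_\mu$ and $\bar\mu(x)=\mu(x)/\deg x$. Let $\chi_{xy}$ be the unit flow along the oriented edge $(x,y)$, taken to be zero if neither endpoint is in $\Lambda$. Thus $\dv\chi_{xy}=\one_x-\one_y$.

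For $w\in W$ and $t\in\Z$, set
\[
\xi_t^\pm=h(w_t)-h(w_{t\pm1})-\bar\mu(w_t).
\]
Let $\Phi_t^-$ be the unit current from $w_t$ in $H\cup w(-\infty,t]$, and let $\Phi_t^+$ be the unit current from $w_t$ in $H\cup w[t,\infty)$. Both exist and have energy at most $|\Lambda|$. Define
\[
\alpha_w=\sum_t\big(h(w_t)-h(w_{t+1})\big)\chi_{w_tw_{t+1}},\qquad
\eta_w^+=\sum_t\xi_t^+\Phi_t^-,\qquad
\eta_w^-=\sum_t\xi_t^-\Phi_t^+,
\]
and
\[
\theta_w=\alpha_w-\eta_w^+-\eta_w^- .
\]
Note that the forward increment $\xi_t^+$ is paired with a flow determined by the past, and the backward increment $\xi_t^-$ with a flow determined by the future.

These flows are invariant under time shifts. Their norms are bounded by a constant times the number of visits of $w$ to $\Lambda$, which has finite first and second moments under $\nu$. This justifies the uses of Lemma~\ref{l:palm} below. Let $n_w(x)$ be the number of visits of $w$ to $x$, and put $\rho_H(x)=E_x[R_\Lambda(x;H\cup X)]$.

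\begin{lemma}\label{l:one}
The flow $\theta_w$ is supported on $H\cup w$, and $\dv\theta_w=2\bar\mu\,n_w$. Furthermore, $\|\nu[\theta_w]\|^2\leq4\En(\mu)$ and
\[
\nu\big[\|\theta_w\|^2\big]\leq3\big(2+8\gamma(0)\big)\En(\mu)+6\sum_x\rho_H(x)\sum_{y\sim x}(h(x)-h(y))^2 .
\]
\end{lemma}

\begin{proof}
The claim about the support is clear. For $x\in\Lambda$,
\[
\dv\alpha_w(x)=\sum_{t:\,w_t=x}\big(2h(w_t)-h(w_{t+1})-h(w_{t-1})\big)
=\sum_{t:\,w_t=x}\big(\xi_t^++\xi_t^-+2\bar\mu(x)\big).
\]
Since $\dv\Phi_t^\pm=\one_{w_t}$, we obtain $\dv\theta_w=2\bar\mu\,n_w$.

We next consider $\alpha_w$. For an edge $e=\{x,y\}$ meeting $\Lambda$, we have $\alpha_w(x,y)=(h(x)-h(y))\,n_w(e)$, where $n_w(e)$ counts crossings of $e$ in either direction. Lemma~\ref{l:palm} gives $\nu[n_w(e)]=2$. A walk from any vertex $z$ crosses $e$ on average $g(z,x)+g(z,y)\leq2\gamma(0)$ times. Applying Lemma~\ref{l:palm} at the earlier of two crossings, we get $\nu[n_w(e)^2]\leq2+2\cdot2\cdot2\gamma(0)$. By \eqref{eq:potential},
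\[
\|\nu[\alpha_w]\|^2\leq4\En(\mu),\qquad\nu\big[\|\alpha_w\|^2\big]\leq\big(2+8\gamma(0)\big)\En(\mu).
\]

We turn to $\eta_w^+$. Under $\mathbf P_x$, the variable $\xi_0^+$ is independent of $(w_t)_{t\leq0}$, and it is centered by \eqref{eq:potential}. As $\Phi_0^-$ is a function of $(w_t)_{t\leq0}$, Lemma~\ref{l:palm} gives $\nu[\eta_w^+]=0$. Now expand
\[
\|\eta_w^+\|^2=\sum_t(\xi_t^+)^2\|\Phi_t^-\|^2+2\sum_t\xi_t^+\Big\langle\Phi_t^-,\sum_{s<t}\xi_s^+\Phi_s^-\Big\rangle .
\]
The scalar product is a function of the path up to time $t$, so the second sum also has integral zero. For the first sum, we use the same independence and $\mathbf E_x\|\Phi_0^-\|^2=\rho_H(x)$. This yields
\[
\nu\big[\|\eta_w^+\|^2\big]=\sum_x\deg(x)\,\mathbf E_x\big[(\xi_0^+)^2\big]\rho_H(x)\leq\sum_x\rho_H(x)\sum_{y\sim x}(h(x)-h(y))^2 .
\]
Since $\mathbf P_x$ is invariant under time reversal, $\eta_w^-$ also has integral zero and satisfies the same bound. To conclude, use $\|\theta_w\|^2\leq3(\|\alpha_w\|^2+\|\eta_w^+\|^2+\|\eta_w^-\|^2)$.
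\end{proof}

\subsection{Flows on the interlacement graph}

We now add up the flows of Lemma~\ref{l:one} over a new layer of trajectories. Let $\omega'$ be a Poisson point process with intensity $v\nu$, independent of $\I^u$. We realize $\I^{u+v}$ as the union of $\I^u$ and the trace of $\omega'$. Taking $H=\I^u$, define
\[
\Theta=\frac1{2v}\sum_{w\in\omega'}\theta_w,\qquad
L(x)=\frac1{v\deg x}\sum_{w\in\omega'}n_w(x),\qquad
S=\sum_{x\in V}\mu(x)L(x).
\]
Only finitely many trajectories contribute to $\Theta$ and $S$. The variables $L(x)$ and $S$ do not depend on $\I^u$.

\begin{lemma}\label{l:many}
The flow $\Theta$ is supported on $\I^{u+v}$, and $\dv\Theta=\mu L$. Furthermore,
\[
\EE S=1,\qquad\EE(S-1)^2\leq\frac{2\En(\mu)}v,\qquad
\EE\|\Theta\|^2\leq\En(\mu)\Big(1+\frac{3K_\Lambda(u)+\gamma_*}v\Big).
\]
\end{lemma}

\begin{proof}
The first two claims follow from Lemma~\ref{l:one}. We have $S=v^{-1}\sum_{w\in\omega'}\sum_t\bar\mu(w_t)$. Campbell's formulas for the mean and variance of a Poisson sum, together with Lemma~\ref{l:palm}, give $\EE S=1$ and
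\[
\operatorname{Var}S=\frac1v\,\nu\Big[\Big(\sum_t\bar\mu(w_t)\Big)^2\Big]
\leq\frac2v\sum_x\mu(x)\,E_x\Big[\sum_{t\geq0}\bar\mu(X_t)\Big]=\frac{2\En(\mu)}v .
\]
In the same way,
\[
\EE\big[\|\Theta\|^2\mid\I^u\big]=\frac14\|\nu[\theta_w]\|^2+\frac1{4v}\,\nu\big[\|\theta_w\|^2\big].
\]
Insert the bounds of Lemma~\ref{l:one} and average over $\I^u$. We have $\EE\rho_{\I^u}(x)\leq K_\Lambda(u)$ and $\sum_x\sum_{y\sim x}(h(x)-h(y))^2=2\En(\mu)$. Therefore
\[
\EE\|\Theta\|^2\leq\En(\mu)\Big(1+\frac{6+24\gamma(0)+12K_\Lambda(u)}{4v}\Big),
\]
which implies the last claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

We begin with \eqref{eq:step}. Let $x\in\Lambda$, and let $X$ be a walk from $x$, independent of $\I^u$ and $\omega'$. Given $X[0,n]$, we apply Lemma~\ref{l:many} to $\mu=\frac1n\sum_{t=0}^{n-1}\one_{X_t}$. By the Markov property and \eqref{eq:tail},
\begin{equation}\label{eq:muenergy}
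\EE\,\En(\mu)=\frac1{n^2}\sum_{s,t=0}^{n-1}E_x[g(X_s,X_t)]\leq\frac1{n^2}\sum_{s,t=0}^{n-1}\gamma(|t-s|)\leq2\kappa(n).
\end{equation}

For $y\in X[0,n]$, let $\Pi_y$ be the sum of the flows $\chi$ along a simple path from $x$ to $y$ in the trace of $X[0,n]$. Then $\dv\Pi_y=\one_x-\one_y$ and $\|\Pi_y\|^2\leq n$. Let $\Psi$ be the unit current from $X_n$ in $\I^u\cup X[n,\infty)$. Put
\[
\zeta=\Theta+\sum_y\mu(y)L(y)\Pi_y+(1-S)(\Pi_{X_n}+\Psi).
\]
This flow is supported on $\I^{u+v}\cup X$, and
\[
\dv\zeta=\mu L+(S\one_x-\mu L)+(1-S)\one_x=\one_x .
\]
Hence $R_\Lambda(x;\I^{u+v}\cup X)\leq\|\zeta\|^2$. The triangle inequality and $0\leq S\leq1+|1-S|$ give
\[
\|\zeta\|\leq\|\Theta\|+\sqrt n+2\sqrt n\,|1-S|+|1-S|\,\|\Psi\| .
\]

Given $X[0,n]$, the variable $S$ is a function of $\omega'$, while $\Psi$ is a function of $\I^u$ and $X[n,\infty)$. They are thus conditionally independent. By the Markov property, the conditional mean of $\|\Psi\|^2$ is at most $K_\Lambda(u)$. Lemma~\ref{l:many} now yields
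\begin{align*}
\EE\big[\|\zeta\|^2\mid X[0,n]\big]
&\leq4\,\EE\big[\|\Theta\|^2+n+(1-S)^2(4n+\|\Psi\|^2)\mid X[0,n]\big]\\
&\leq4n+4\En(\mu)\Big(1+\frac{5K_\Lambda(u)+8n+\gamma_*}v\Big).
\end{align*}
Taking expectations and using \eqref{eq:muenergy} proves \eqref{eq:step}.

For \eqref{eq:stepcap}, let $A\neq\emptyset$, $\Lambda\supseteq A$ and $\mu=e_A/\capa(A)$. Let $\Co_\Lambda$ be the minimum of $\D_{\I^{u+v}}(f)$ over functions $f$ equal to $1$ on $A$ and to $0$ off $\Lambda$. For a minimizer $f$, summation by parts gives
\[
S=\sum_{x\in\Lambda}f(x)\dv\Theta(x)=\sum_{\{x,y\}}\Theta(x,y)(f(x)-f(y))\leq\|\Theta\|\,\Co_\Lambda^{1/2}.
\]
By the Cauchy--Schwarz inequality, $1=(\EE S)^2\leq\EE\|\Theta\|^2\,\EE\,\Co_\Lambda$. As $\Lambda\uparrow V$, the variables $\Co_\Lambda$ decrease to $\capa_{\I^{u+v}}(A)$, and they are bounded by $\sum_{x\in A}\deg x$. Since $\En(\mu)=1/\capa(A)$, Lemma~\ref{l:many} gives \eqref{eq:stepcap}. \qed

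\section{Proof of Theorem~\ref{thm:counter}}

We first build finite networks on which the Gaussian free field has small variance, and yet its level sets conduct very badly. We then place these networks in series and compare the interlacement with a level set. Finally, we replace the weighted network by a graph of bounded degree.

\subsection{Networks whose level sets conduct badly}

The goal of this subsection is Lemma~\ref{l:gadget}. Let $T$ be a finite connected network with two distinct terminals $a,b$. Let $R_T(x,y)$ denote effective resistance in $T$, and put $r_T=R_T(a,b)$. For a function $\psi$ on the vertices, let $\Co_T(\psi)$ be the effective conductance between $a$ and $b$ when we keep only the edges with $\psi\geq0$ at both ends. It is bounded by $1/r_T$, and it is nondecreasing and upper semicontinuous in $\psi$.

Under $\EE^{y,z}$, let $\psi$ be the Gaussian free field on $T$ with $\psi(a)=y$ and $\psi(b)=z$. Its density is proportional to $\exp(-\D_T(\psi)/2)$. Define
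\[
s_T(y)=r_T\,\EE^{y,y}[\Co_T(\psi)].
\]
The field is the sum of a field with zero boundary values and a harmonic function. So $s_T$ is nondecreasing, and the maximum principle gives
\begin{equation}\label{eq:mono}
\EE^{y,z}[\Co_T(\psi)]\leq s_T(\max\{y,z\})/r_T .
\end{equation}

Let $\beta$ be a standard Brownian bridge on $[0,1]$. For $n\geq1$ put
\[
\beta_i^*=\max\{\beta(\tfrac{i-1}n),\beta(\tfrac in)\},\qquad
\varrho_n=\EE\max_{|s-t|\leq1/n}|\beta(s)-\beta(t)| .
\]
Note that $\varrho_n\to0$.

\begin{lemma}\label{l:bridge}
Let $F:\R\to\R$ be bounded with three bounded derivatives. For $\varepsilon\in(0,1]$ and $y\in\R$,
\[
\EE\Big[\Big(\frac1n\sum_{i=1}^ne^{-F(y+\sqrt\varepsilon\beta_i^*)}\Big)^{-1}\Big]
\leq\exp\Big(F(y)+\frac\varepsilon{12}F''(y)+C(\varepsilon^{3/2}+\varrho_n)\Big),
\]
where $C$ depends only on the bounds on $F$ and its derivatives.
\end{lemma}

\begin{proof}
Let $D(t)=F(y+\sqrt\varepsilon\beta(t))-F(y)$. Since $F$ is bounded and Lipschitz, the left side is at most $e^{F(y)}\big(\EE[(\int_0^1e^{-D})^{-1}]+C\varrho_n\big)$. We have $\|D\|_\infty\leq C\min\{1,\sqrt\varepsilon\|\beta\|_\infty\}$ and
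\[
\Big(\int_0^1e^{-D}\Big)^{-1}=1+\int_0^1D-\frac12\int_0^1D^2+\Big(\int_0^1D\Big)^2+O(\|D\|_\infty^3).
\]
Recall that $\EE\int_0^1\beta^2=\frac16$ and $\EE(\int_0^1\beta)^2=\frac1{12}$. By Taylor's formula, the expectation of the last display is
\[
1+\frac\varepsilon{12}F''(y)-\frac\varepsilon{12}F'(y)^2+\frac\varepsilon{12}F'(y)^2+O(\varepsilon^{3/2}).
\]
The two terms containing $F'(y)^2$ cancel, and $1+t\leq e^t$ completes the proof.
\end{proof}

\begin{remark}
This cancellation drives the example. It makes an upper bound for the \emph{logarithm} of the conductance evolve by the heat equation. For linear $F$ it corresponds to the exact identity $\EE[(\int_0^1e^{\lambda\beta})^{-1}]=1$; see \cite{CHY}.
\end{remark}

\begin{lemma}\label{l:gadget}
Let $\tau\in(0,1]$ and $A,\delta>0$. For every sufficiently large integer $M$ there is a finite two-terminal network $T$, with degrees at most $3$ and all conductances equal to $M$, such that
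\[
\max_xR_T(x,b)\leq\tau\qquad\text{and}\qquad s_T(A)\leq\delta .
\]
\end{lemma}

\begin{proof}
We first ignore the conditions on degrees and conductances, and use a hierarchical diamond network. Take integers $J\geq1$ and $n\geq2$, and put $\varepsilon=\tau/(2J)$ and $r=\varepsilon/n$. Let $T_0$ be a single edge of resistance $r$. Let $T_{k+1}$ consist of $n$ strands in parallel, each made of $n$ copies of $T_k$ in series. Then $r_{T_k}=r$ for all $k$, and each strand has resistance $\varepsilon$. By induction and the triangle inequality for resistances, $\max_xR_{T_J}(x,b)\leq J\varepsilon=\tau/2$.

Write $s_k=s_{T_k}$, so that $s_0=\one_{[0,\infty)}$. Consider the field on $T_{k+1}$ with value $y$ at both terminals. Its values at the terminals of the successive copies of $T_k$ in one strand have the law of $(y+\sqrt\varepsilon\beta(i/n))_{0\leq i\leq n}$. Given these values, the field on each copy is a free field with the corresponding boundary values. The series conductance $(c_1,\dots,c_n)\mapsto(\sum_i1/c_i)^{-1}$ is concave and nondecreasing on $[0,\infty)^n$. Jensen's inequality and \eqref{eq:mono} therefore give
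\begin{equation}\label{eq:recursion}
s_{k+1}(y)\leq\EE\Big[\Big(\frac1n\sum_{i=1}^n\frac1{s_k(y+\sqrt\varepsilon\beta_i^*)}\Big)^{-1}\Big].
\end{equation}

Let $B>0$. Choose a smooth $f:\R\to[-B,0]$ equal to $-B$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. With $Z$ a standard normal variable, put
\[
f_k(y)=\EE f\big(y+\sqrt{k\varepsilon/6}\,Z\big).
\]
The functions $f_k$ and their first four derivatives are bounded by a constant depending only on $f$. In particular $|f_{k+1}-f_k-\frac\varepsilon{12}f_k''|\leq C_f\varepsilon^2$. Since $s_0\leq e^f$, induction with \eqref{eq:recursion} and Lemma~\ref{l:bridge} gives
\[
s_k\leq\exp\big(f_k+kC_f(\varepsilon^{3/2}+\varrho_n)\big),
\]
where $C_f$ depends only on $f$. Taking $k=J$,
\[
s_J(A)\leq\exp\Big(-B\,\PP\big[A+\sqrt{\tau/12}\,Z\leq-1\big]+C_f\big(J^{-1/2}+J\varrho_n\big)\Big).
\]
The probability here is positive and does not depend on $B$, $J$ or $n$. Choosing first $B$, then $J$, and then $n$ large, we obtain $s_J(A)\leq\delta/2$.

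We now fix this network $T_J$ and reduce its degrees. Replace each vertex $z$ by a path $Q_z$ with as many vertices as $z$ has neighbors. Replace each edge $\{z,z'\}$ by a path of $\lceil Mr\rceil$ edges from $Q_z$ to $Q_{z'}$, using each vertex of each $Q_z$ exactly once as an endpoint. Give all edges conductance $M$, and choose the new terminals in $Q_a$ and $Q_b$. The resulting network $T^M$ has degrees at most $3$.

As $M\to\infty$, the resistance along each $Q_z$ tends to $0$, and that of each connecting path tends to $r$. Effective resistances between vertices of the paths $Q_z$ thus converge to the corresponding resistances in $T_J$. Hence $r_{T^M}\to r$, and for large $M$ all vertices are within resistance $\tau/2+r+o(1)\leq\tau$ of the terminal $b$.

The covariances of the free field are continuous functions of these resistances. So if $\psi$ is the field on $T^M$ with boundary values $A$, then $\psi^*(z)=\max_{Q_z}\psi$ converges in law to the field on $T_J$ with boundary values $A$. Shorting each $Q_z$ shows that $\Co_{T^M}(\psi)\leq\Co_{T_J}(\psi^*)$. Since $\Co_{T_J}$ is bounded and upper semicontinuous,
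\[
\limsup_{M\to\infty}s_{T^M}(A)\leq s_J(A)\leq\delta/2 .\qedhere
\]
\end{proof}

\subsection{A weighted counterexample}

In this subsection we assemble an infinite network $\Gamma$ on which the interlacement is recurrent.

For $j\geq1$, let $T^{(j)}$ be given by Lemma~\ref{l:gadget} with $\tau=2^{-j}$, $A=j$, $\delta=4^{-j}$ and $M=M_j$. We choose the $M_j\geq2^j$ to be strictly increasing powers of $2$. Let $r_j=r_{T^{(j)}}\leq2^{-j}$ and $m_j=\lceil2^{-j}/r_j\rceil$, so that
\begin{equation}\label{eq:block}
2^{-j}\leq m_jr_j\leq2^{1-j}.
\end{equation}
\emph{Block $j$} consists of $m_j$ copies of $T^{(j)}$ in series. We call the terminals of these copies \emph{junctions}.

Assign to each vertex $z$ of block $j$ the \emph{size} $\sigma(z)=M_j$. Join the last junction of block $j$ to the first junction of block $j+1$ by a path whose vertices have sizes $M_j,2M_j,4M_j,\dots,M_{j+1}$. Give each edge of this path a conductance equal to the larger size of its ends. The path has resistance at most $1/M_j\leq2^{-j}$.

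This defines $\Gamma$. Its degrees are at most $6$, and the sizes of neighbors differ by a factor of at most $2$. Every edge $\{z,z'\}$ has conductance $\max\{\sigma(z),\sigma(z')\}$. The resistance to infinity from any vertex of block $j$, or of the path following it, is at most $C2^{-j}$. Thus $\Gamma$ is transient, and its Green function satisfies
\begin{equation}\label{eq:gGamma}
g_\Gamma(z,z)\to0\qquad\text{as }z\to\infty .
\end{equation}

We use the following form of the isomorphism theorem. It is due to Sznitman \cite{Szn12}, and on cable systems to Lupu \cite[Section~6]{Lupu}; for general networks see \cite[Section~1]{Szn16}. The cable system $\widetilde\Gamma$ of a transient network is obtained by replacing each edge with an interval. For $u>0$, one can couple $\I^u$ with continuous random functions $\ell\geq0$, $\varphi$ and $\varphi'$ on $\widetilde\Gamma$ such that:
\begin{enumerate}
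\item[(a)] on the vertices, $\varphi$ is a centered Gaussian field with covariance $g_\Gamma$;
\item[(b)] $\ell+\frac12(\varphi')^2=\frac12(\varphi+\sqrt{2u})^2$;
\item[(c)] every vertex of $\I^u$ lies in an unbounded component of $\{\ell>0\}$.
\end{enumerate}

\begin{lemma}\label{l:chain}
Let $u>0$, and let $U$ be the vertex set of the interlacement at level $u$ on $\Gamma$. Almost surely, every vertex of $U$ has capacity zero in the subnetwork induced by $U$.
\end{lemma}

\begin{proof}
List the junctions in order as $z_1,z_2,\dots$. For $i\leq l$, a walk from $z_i$ almost surely hits $z_l$, so $g_\Gamma(z_i,z_l)=g_\Gamma(z_l,z_l)$. Hence $(\varphi(z_i))_i$ has the law of a Brownian motion evaluated at the times $g_\Gamma(z_i,z_i)\to0$. Putting $\psi=\varphi+\sqrt{2u}$, we get $\psi(z_i)\to\sqrt{2u}$ almost surely.

An unbounded component of $\{\ell>0\}$ contains all but finitely many junctions. By (b), $\psi$ does not vanish on it, so $\psi$ is positive there. By (c), $U\subseteq\{\psi\geq0\}$.

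Let $\Co_j$ be the conductance across block $j$ using only the edges with $\psi\geq0$ at both ends. Let $\mathcal G_j$ be the event that $\psi\leq j$ at all junctions of block $j$. Almost surely $\mathcal G_j$ holds for all large $j$. Since the harmonic mean is at most the arithmetic mean, $\Co_j$ is at most $m_j^{-2}$ times the sum of the corresponding conductances of the $m_j$ copies of $T^{(j)}$. Conditioning on the values at the junctions, and using the Markov property of the field, \eqref{eq:mono} and \eqref{eq:block}, we obtain
\[
\EE[\Co_j;\mathcal G_j]\leq\frac{s_{T^{(j)}}(j)}{m_jr_j}\leq2^{-j}.
\]
Hence $\Co_j\to0$ almost surely. Any given vertex is separated from infinity by block $j$ for all large $j$. Its capacity in the subnetwork induced by $U$ is therefore at most $\lim_j\Co_j=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Replace each vertex $z$ of $\Gamma$ by a bounded-degree expander graph $F_z$ on $\sigma(z)$ vertices \cite{HLW}. Thus, writing $\bar f(z)$ for the average of $f$ over $F_z$,
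\begin{equation}\label{eq:poincare}
\sum_{x\in F_z}(f(x)-\bar f(z))^2\leq C\,\D_{F_z}(f),
\end{equation}
with $C$ independent of $z$. For each edge $\{z,z'\}$ of $\Gamma$, join $F_z$ to $F_{z'}$ by a perfect matching if their sizes are equal. Otherwise, join them along a two-to-one map from the larger set onto the smaller. Call the resulting graph $G$, and let $\pi$ be the map that sends $F_z$ to $z$. The graph $G$ is connected and has bounded degree.

The number of edges between $F_z$ and $F_{z'}$ equals the conductance of $\{z,z'\}$. The ends of a uniformly chosen such edge are uniformly distributed in $F_z$ and in $F_{z'}$. For $f$ on $G$ and $f'$ on $\Gamma$, Jensen's inequality and a direct computation therefore give
\begin{equation}\label{eq:lift}
\D_\Gamma(\bar f)\leq\D_G(f),\qquad\D_G(f'\circ\pi)=\D_\Gamma(f').
\end{equation}

We first bound $\gamma$. Fix a vertex $x$ and a finite set $\Lambda\ni x$ in $G$. Let $f=g_\Lambda(\cdot,x)$ be the Green function of the walk killed on leaving $\Lambda$, so that $\D_G(f)=f(x)$. Dirichlet's principle on $\Gamma$, \eqref{eq:lift} and \eqref{eq:poincare} give
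\[
\bar f(z)^2\leq g_\Gamma(z,z)f(x),\qquad\sum_y\big(f(y)-\bar f(\pi y)\big)^2\leq Cf(x).
\]
As $g_\Gamma(z,z)$ is bounded, these imply $f(x)^2\leq Cf(x)$, that is, $f(x)\leq C$. Thus $G$ is transient and $\gamma(0)<\infty$. By the same two inequalities and Cauchy--Schwarz,
\[
\sum_yp_n(x,y)f(y)\leq C\sum_yp_n(x,y)\,g_\Gamma(\pi y,\pi y)^{1/2}+C\max_yp_n(x,y)^{1/2}.
\]
On any infinite connected graph of bounded degree, $\sup_{x,y}p_n(x,y)\leq Cn^{-1/2}$ \cite[Section~14]{Woess}. Together with \eqref{eq:gGamma}, this shows that the right side tends to $0$ as $n\to\infty$, uniformly in $x$. Letting $\Lambda$ exhaust $G$ and using the identity in \eqref{eq:tail}, we conclude that $\gamma(n)\to0$.

It remains to prove recurrence. By \eqref{eq:lift} and Dirichlet's principle, $\capa_G(\pi^{-1}A)=\capa_\Gamma(A)$ for every finite set $A$ of vertices of $\Gamma$. Let $\I^u$ be the interlacement graph on $G$. By \eqref{eq:void}, the set $U=\pi(\I^u)$ has the law of the interlacement vertex set on $\Gamma$. If $f'$ is finitely supported on $\Gamma$, then $\D_{\I^u}(f'\circ\pi)$ is at most the energy of $f'$ in the subnetwork induced by $U$. Lemma~\ref{l:chain} now shows that almost surely $\capa_{\I^u}(\{x\})=0$ for every $x\in\I^u$. So every component of $\I^u$ is recurrent. \qed

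\begin{thebibliography}{99}

\bibitem{CHY} L. Chaumont, D. Hobson and M. Yor. Some consequences of the cyclic exchangeability property for exponential functionals of L\'evy processes. \emph{S\'eminaire de Probabilit\'es XXXV}, Springer (2001).

\bibitem{DERST} S. Diskin, P. Easo, R. R. Radhakrishnan, B. Sudakov and V. Tassion. Supercritical sharpness of percolation. arXiv:2603.03257.

\bibitem{DPR} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. Geometry of Gaussian free field sign clusters and random interlacements. arXiv:1811.05970.

\bibitem{HLPS} S. Hern\'andez-Torres, X. Li, E. B. Procaccia and D. Shiraishi. Rotational invariance of chemical distance in low-intensity random interlacements. arXiv:2612.01051.

\bibitem{HPR} S. Hern\'andez-Torres, E. B. Procaccia and R. Rosenthal. The chemical distance in random interlacements in the low-intensity regime. \emph{Comm. Math. Phys.} 400 (2023).

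\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.

\bibitem{Hut} T. Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{Lawler} G. F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser (1991).

\bibitem{Lupu} T. Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44 (2016), 2117--2146.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press (2016).

\bibitem{LZ} T. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{PRS} E. B. Procaccia, R. Rosenthal and A. Sapozhnikov. Quenched invariance principle for simple random walk on clusters in correlated percolation models. \emph{Probab. Theory Related Fields} 166 (2016). arXiv:1310.4764.

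\bibitem{RS11} B. R\'ath and A. Sapozhnikov. On the transience of random interlacements. \emph{Electron. Commun. Probab.} 16 (2011), 379--391.

\bibitem{RS12} B. R\'ath and A. Sapozhnikov. Connectivity properties of random interlacement and intersection of random walks. \emph{ALEA} 9 (2012), 67--83.

\bibitem{Sap} A. Sapozhnikov. Random walks on infinite percolation clusters in models with long-range correlations. \emph{Ann. Probab.} 45 (2017). arXiv:1410.0605.

\bibitem{Szn10} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.

\bibitem{Szn12} A.-S. Sznitman. An isomorphism theorem for random interlacements. \emph{Electron. Commun. Probab.} 17 (2012), no.~9.

\bibitem{Szn16} A.-S. Sznitman. Coupling and an application to level-set percolation of the Gaussian free field. \emph{Electron. J. Probab.} 21 (2016), no.~35.

\bibitem{Tei} A. Teixeira. Interlacement percolation on transient weighted graphs. \emph{Electron. J. Probab.} 14 (2009), 1604--1628.

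\bibitem{TT} A. Teixeira and J. Tykesson. Random interlacements and amenability. \emph{Ann. Appl. Probab.} 23 (2013), 923--956.

\bibitem{Woess} W. Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press (2000).

\end{thebibliography}

\end{document}
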